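\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Reduction theory for anticanonical rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singularities of a linear difference or differential equation can be
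encoded in a rational surface with an anticanonical curve, and one surface
typically arises from infinitely many different encodings. We give an
algorithm which decides whether two anticanonical rational surfaces over
$\overline\Q$ are isomorphic, with no restriction on the Picard number or on
the singularities and multiplicities of the anticanonical curve. We also
show that for each $g$, the classes of integral curves of arithmetic genus
$g$ disjoint from the anticanonical curve form finitely many orbits under
automorphisms, and that these orbits can be computed. In particular, one
can count the rigid objects with given singular points, without first
specifying their order. Both results come from a reduction theory for the
Weyl groups $W(E_n)$, which for $n\ge 11$ are not arithmetic.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical transformations of the hypergeometric equation form a finite
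group modulo contiguity, so it takes no great effort to tell whether two such
equations are the same in disguise. With more singular points, the
situation is quite different. Integral transforms change the order of an
equation, they combine with gauge transformations to generate an infinite
group, and two equations related by that group need not look at all alike.
Rains \cite{Rains} gave a uniform geometric account of this for a relaxation
of the moduli problem, covering everything from differential equations on
$\P^1$ to symmetric elliptic difference equations. In that account, the
singular points and exponents determine a rational surface $X$ with an
anticanonical curve $C$, the equation becomes a sheaf supported on a curve
disjoint from $C$, and the transformations become changes in the way $X$ is
blown down to a Hirzebruch surface. The latter are controlled by a Coxeter
group $W$ of type $E_n$.

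The algorithms of \cite{Rains} take a divisor class as part of their input,
and work by reflecting it into the fundamental chamber. Thus one can test
whether a \emph{given} order and spectral type corresponds to a rigid object,
that is, to a $-2$-curve disjoint from $C$. Questions about the surface
itself are another matter, since there is then no class to reflect. Given two
lists of singular points and exponents, do they describe the same surface?
Given one list, does it support any rigid object at all, of any order? If so,
how many? In each case we are asking for the existence of an element of an
infinite group, with no evident bound on its length. Nor does it help to pass
to the subgroup of $W$ preserving the components of $C$; as observed in
\cite[\S 9]{Rains}, that subgroup need not be generated by reflections, and
so comes with no fundamental chamber.

Our aim here is to answer these questions. We show that isomorphism of
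anticanonical rational surfaces over $\overline\Q$ is decidable (Theorem
\ref{thm:surfaces}). In classical language, this includes an algorithm for
deciding whether two finite sets of points on plane cubics have isomorphic
blowups. The same algorithm computes generators for the action of $\Aut(X,C)$
on the Picard group (Theorem \ref{thm:pairs}). We also show that the classes
of integral curves of genus $g$ disjoint from $C$ form finitely many orbits
under automorphisms, and give a way to list them (Theorem \ref{thm:curves}).
For $g=0$ these are the rigid objects, and in general they index the
generalized Hitchin systems of dimension $2g$ on $X$.

The first of these is a case of the isomorphism problem for algebraic
varieties, on which see \cite{Poonen}. That it reduces to a question about
$W$ is not new. Torelli theorems to this effect go back to Looijenga
\cite{Looijenga} and Harbourne \cite{Harbourne85}, were completed for cycles of
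rational curves in \cite{GHK}, and follow for an arbitrary anticanonical curve
from a lemma of \cite{Rains}. For blowups of the plane in at most ten points,
$W$ is arithmetic, and the resulting question can be handed to the
algorithms of Grunewald and Segal \cite{GS}. From eleven points on, however,
$W$ has infinite index in the orthogonal group of its root lattice. There is
no general algorithm for such subgroups of arithmetic groups, since even
membership can be undecidable \cite{Mihailova}. The cone theorem of Totaro
\cite{Totaro}, which gives a different route to finiteness, requires a klt
boundary, and the pair $(X,C)$ is never klt and often not even log canonical.

Our substitute is a form of Gauss reduction. We attach a height to the data
describing a blowdown of $X$, and show that any two blowdowns of small
height are joined by a chain of blowdowns of only slightly larger height
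(Theorem \ref{thm:orbit}). The height is convex on hyperbolic space, an idea
familiar from the work of Kempf and Ness \cite{KN}. The relevant convex set
is, modulo $W$, the union of a compact set and a single cusp; this is the usual
picture of a geometrically finite group \cite{Bowditch}, and here it is
completely explicit. What makes the combination effective is that all but one
of the simple reflections fix the cusp, while the remaining one has a compact
mirror.

We should be plain about what is not done here. We give no useful bound on
running times, and we work only with the relaxed moduli problems. We also say
nothing about rational surfaces without an anticanonical curve, where even the
negative curves on a very general blowup of the plane remain unknown.

Throughout, $k=\overline\Q$, and surfaces are smooth and projective. We
freely use the fact that first order statements about explicitly given
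$k$-varieties are decidable.

\section{Orbits of the Weyl group}\label{sec:weyl}

We follow the conventions of \cite[\S 3]{Rains} for even blowdown structures.
Fix $m\ge 8$, and let $\Lambda$ be the lattice with basis
$s,f,e_1,\dots,e_m$, in which $s\cdot f=1$, $e_i^2=-1$, and all other
products of basis vectors vanish. Let $K=-2s-2f+\sum_i e_i$. The simple roots
are
\[
s-f,\quad f-e_1-e_2,\quad e_1-e_2,\quad\dots,\quad e_{m-1}-e_m,
\]
and the reflections $r_\alpha(x)=x+(x\cdot\alpha)\alpha$ in these roots
generate $W=W(E_{m+1})$. By a \emph{root} we always mean a real root, that
is, an image of a simple root under $W$. The \emph{fundamental chamber}
consists of the vectors having nonnegative product with every simple root.

The isotropic vector
\[
\delta=2s+2f-e_1-\cdots-e_8
\]
lies in the fundamental chamber, and is orthogonal to every simple root other
than $\alpha_*=e_8-e_9$. Its stabilizer is therefore
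$W_\delta=W(E_9)\times S_{m-8}$, and $W$ is generated by $W_\delta$ together
with the reflection $r_*$ in $\alpha_*$. (If $m=8$, then $W=W_\delta$.) The
roots of $W_\delta$ fall into finitely many classes modulo $\Z\delta$.

All of our geometric problems will be translated into the following one. Let
$V=\Lambda^a\oplus\Z^b$, with $W$ acting trivially on $\Z^b$. Given two
subgroups of $V$, are they in the same $W$-orbit? We do not assume that the
subgroups are saturated, as this is how we will keep track of torsion. A
subgroup $G$ of rank $r$ has a \emph{Pl\"ucker vector}
$p(G)\in\bigwedge^rV$, the product of a basis, which is defined up to sign.
This determines both the saturation of $G$ and the index of $G$ in its
saturation, so only finitely many subgroups have a given Pl\"ucker vector,
and we can list them.

The cusp can be disposed of by linear algebra.

\begin{lem}\label{lem:cusp}
Given subgroups $G,G'\subset V$, one can decide whether $G'=uG$ for some
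$u\in W_\delta$, find such an element if it exists, and compute generators
for the stabilizer of $G$ in $W_\delta$.
\end{lem}

\begin{proof}
The translations in $W(E_9)$ form a subgroup $T\cong\Z^8$ of finite index in
$W_\delta$, so it suffices to treat $T$. This acts on
$N_0=\bigwedge^rV\otimes\Q$ by commuting unipotent operators, and there is thus
a computable filtration $N_0\supset N_1\supset\cdots\supset N_l=0$ with
$(t-1)N_i\subset N_{i+1}$ for all $t\in T$.

We first solve $tp=p'$ for given vectors $p,p'\in N_0$. Suppose that, after
replacing $p$ by a translate, we have $p\equiv p'\pmod{N_i}$, and that we know
the group $T_i=\{t:tp\equiv p\pmod{N_i}\}$. The identity
\[
tt'p-p=t(t'p-p)+(tp-p)
\]
shows that $t\mapsto tp-p$ is a homomorphism $T_i\to N_i/N_{i+1}$. The
congruence modulo $N_{i+1}$ is thus a system of linear equations over $\Z$,
and solving it also gives $T_{i+1}$.

Applying this to $p(G)$ and $\pm p(G')$ reduces us to the case that $G$ and
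$G'$ have the same Pl\"ucker vector, and to the stabilizer of that vector up
to sign. This stabilizer has known generators and acts on a finite set of
subgroups, so we may compute its orbits and point stabilizers.
\end{proof}

For the remainder of the discussion up to Theorem \ref{thm:orbit}, suppose
$m\ge 9$. The orthogonal complement of $K$ is then nondegenerate, and is
spanned by the simple roots. Define
\[
\Pi=\{x\in\Lambda_\R: x\cdot K=0,\ x\cdot e_m\ge 0,\ x\cdot\alpha\ge 0
\text{ for every simple root }\alpha\},
\qquad
\cK=\bigcup_{w\in W}w\Pi.
\]

\begin{lem}\label{lem:cone}
Every $x\in\Pi$ satisfies $x^2\ge 0$, with equality only for multiples of
$\delta$. The cone $\cK$ is convex, and any line segment in $\cK$ is covered by
finitely many of the cones $w\Pi$.
\end{lem}

\begin{proof}
Write $x=ns+df-\sum_i r_ie_i$. The conditions defining $\Pi$ are
\[
d\ge n\ge r_1+r_2,\qquad r_1\ge\cdots\ge r_m\ge 0,\qquad \sum_i r_i=2n+2d,
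\]
and they force $n>0$ unless $x=0$. Using $r_i^2\le r_2r_i$ for $i\ge 2$, we
find
\begin{align*}
x^2&\ge 2nd-r_1^2-r_2(2n+2d-r_1)\\
&=2(d-n)(n-r_2)+2n(n-r_1-r_2)+(2n-r_1)(r_1-r_2).
\end{align*}
Each term is nonnegative. If $x\ne0$ and $x^2=0$, then $d=n=2r_1=2r_2$ and
every $r_i$ is either $r_2$ or $0$, so that $x=r_2\delta$.

Since $e_m$ lies in the fundamental chamber, $we_m-e_m$ is a nonnegative
combination of simple roots for every $w\in W$. A point of $\Pi$ thus has
nonnegative product with every $we_m$. It follows that $\cK$ is the
intersection of the Tits cone in $K^\perp$ with the half-spaces
$x\cdot we_m\ge 0$. The remaining claims are then the corresponding standard
facts about the Tits cone \cite[\S 5.13]{Humphreys}.
\end{proof}

The rays in $\Lambda_\R$ with $x^2>0$ and $x\cdot f>0$ form a hyperbolic
space, with distance $d(x,y)$, and we take as our base point
\[
\rho=2\delta+e_8-e_9\in\Pi,\qquad \rho^2=2.
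\]
Since $\delta\cdot\alpha_*=1$, the face $\Pi_*=\Pi\cap\alpha_*^\perp$ does not
contain $\delta$. By the Lemma, it is therefore a \emph{compact} polytope in
hyperbolic space. Let $R$ be the largest distance from $\rho$ to one of its
vertices, so that all of $\Pi_*$ is within distance $R$ of $\rho$.

Each point $x$ of hyperbolic space determines a Euclidean norm on
$\Lambda_\R$, namely
\[
|y|_x^2=\frac{2(x\cdot y)^2}{x^2}-y^2.
\]
Combining this with the standard norm on $\R^b$ gives norms on $V_\R$ and
its exterior powers. We define the \emph{height} of $G$ at $x$ to be
$h_x(G)=|p(G)|_x$, and write $h(G)$ for $h_\rho(G)$. Clearly
$h_{wx}(wG)=h_x(G)$, and the subgroups of given rank and bounded height form
a finite computable set.

\begin{lem}\label{lem:height}
We have $h_y(G)\le e^{a\,d(x,y)}h_x(G)$, and $h_x(G)^2$ is a convex function
of $x$ along any geodesic.
\end{lem}

\begin{proof}
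Write the geodesic as $t\mapsto g_tx$, where $g_t$ is the one-parameter group
of translations along it. Then $g_t$ is self-adjoint for $|\cdot|_x$, and on
$\Lambda_\R$ has simple eigenvalues $e^{\pm t}$, the remaining eigenvalues
being $1$. Expanding $p(G)$ in eigenvectors gives
\begin{equation}\label{eq:exp}
h_{g_tx}(G)^2=|g_{-t}p(G)|_x^2=\sum_{-a\le j\le a}c_je^{2jt},\qquad c_j\ge 0,
\end{equation}
from which both claims follow.
\end{proof}

Let $c$ be a rational number with $c\ge e^{aR}$. Given a subgroup $G$ and a
number $H\ge h(G)$, consider the finite graph whose vertices are the subgroups
of the same rank as $G$ and of height at most $cH$, two such being adjacent
if they are related by $r_*$ or by an element of $W_\delta$. By Lemma
\ref{lem:cusp}, this graph is computable. We call the connected component of
$G$ its \emph{reduction graph} at level $H$. The point of the construction
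is that we can follow a line segment without leaving this graph.

\begin{lem}\label{lem:path}
Let $x$ be a nonzero point of $w\Pi$, and suppose that $h_y(G)\le H$ for every
point $y$ of the segment $[\rho,x]$ with $y^2>0$. Then we can write
\[
w=u_0r_*u_1r_*\cdots r_*u_l,\qquad u_i\in W_\delta,
\]
in such a way that $h(v^{-1}G)\le cH$ whenever $v$ is an initial subword which
ends with, or is followed by, one of the factors $r_*$. In particular,
$w^{-1}G$ is $W_\delta$-equivalent to a vertex of the reduction graph at
level $H$. If $x\in w\Pi_*$, then $w^{-1}G$ is itself a vertex.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cone}, there are elements $1=v_0,v_1,\dots,v_N=w$ and nonzero
points $x_i$ of the segment such that $x_i\in v_i\Pi\cap v_{i+1}\Pi$. An orbit
of $W$ meets the fundamental chamber at most once, so $v_i^{-1}x_i$ and
$v_{i+1}^{-1}x_i$ are the same point $y_i\in\Pi$. Thus $v_i^{-1}v_{i+1}$
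fixes $y_i$, and is a product of simple reflections fixing $y_i$. Refining the
sequence, we may assume that it is a single such reflection.

If that reflection is $r_*$, then $y_i\in\Pi_*$, so that $d(\rho,y_i)\le R$.
For $v=v_i$ or $v=v_{i+1}$, Lemma \ref{lem:height} then gives
\[
h(v^{-1}G)\le c\,h_{y_i}(v^{-1}G)=c\,h_{x_i}(G)\le cH.
\]
Every other simple reflection lies in $W_\delta$, and collecting consecutive
ones gives the factorization. The last claim follows from the same estimate,
applied at $x$.
\end{proof}

\begin{thm}\label{thm:orbit}
Let $m\ge 8$. Given subgroups $G,G'\subset\Lambda^a\oplus\Z^b$, one can decide
whether they lie in the same $W$-orbit, and if so find an element taking one
to the other. The stabilizer of $G$ in $W$ is finitely generated, and one can
compute generators.
\end{thm}

\begin{proof}
For $m=8$ this is Lemma \ref{lem:cusp}. Otherwise, take
$H\ge\max(h(G),h(G'))$. If $G'=w^{-1}G$, then $h_{w\rho}(G)=h(G')\le H$, so by
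convexity $h_y(G)\le H$ on the entire segment $[\rho,w\rho]$. Lemma
\ref{lem:path} then expresses $w$ as a path from $G$ to $G'$ in the reduction
graph. Thus $G'$ is in the orbit of $G$ iff it is a vertex of that graph.

Let $G=G_1,\dots,G_N$ be the vertices, and choose $w_j$ with $w_j^{-1}G=G_j$
and $w_1=1$. Label each edge by $r_*$, or by one element of $W_\delta$
relating its ends, as appropriate. (We include $r_*$ as a loop when it fixes a
vertex, and allow two edges between the same vertices.) Applying the above with
$G'=G$ shows that every element of the stabilizer comes from a closed path.
The stabilizer is therefore generated by the elements $w_itw_j^{-1}$, where
$t$ is a label with $t^{-1}G_i=G_j$, together with the conjugates by $w_j$ of
the stabilizers of $G_j$ in $W_\delta$. The latter are computed by Lemma
\ref{lem:cusp}.
\end{proof}

The same graph also tells us when a subgroup contains a root.

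\begin{cor}\label{cor:root}
One can decide whether a given subgroup $L\subset\Lambda$ contains a root.
\end{cor}

\begin{proof}
We can certainly test for a root of $W_\delta$, since these form finitely many
classes modulo $\Z\delta$. This settles $m=8$, so suppose $m\ge 9$. If $L$
contains the root $\beta$, then $r_\beta L=L$. The height of $L$ is thus at
most $h(L)$ on the segment from $\rho$ to $r_\beta\rho$, which meets
$\beta^\perp$ in a point $x$. Choose $w$ with $x\in w\Pi$. The root
$w^{-1}\beta$ belongs to the standard parabolic subgroup fixing $w^{-1}x$,
so after multiplying $w$ by an element of that subgroup we may assume that
$w^{-1}\beta$ is simple. By Lemma \ref{lem:path}, some vertex of the
reduction graph of $L$ contains either $\alpha_*$ or a root of $W_\delta$.
The converse is obvious.
\end{proof}

\section{Periods}

Now let $X$ be a rational surface with $K_X^2=8-m\le 0$, and let $C$ be an
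anticanonical curve on $X$, not necessarily reduced. An even blowdown
structure on $X$ is a factorization
\[
X=X_m\to X_{m-1}\to\cdots\to X_0\to\P^1
\]
into point blowups followed by the ruling of an even Hirzebruch surface. One
always exists, and can be found by search. It gives an isometry
$\mu:\Lambda\to\Pic(X)$, and composing with restriction gives the
\emph{period map}
\[
\phi:\Lambda\to\Pic(C).
\]
Note that $\phi$ records the classes of the components of $C$, since it
records the degree of every line bundle on each of them and $\Lambda$ is
unimodular. We need the following facts from \cite[\S\S 3, 4.1, 5.2]{Rains};
the second is due to Harbourne \cite{Harbourne97}.
\begin{itemize}
\item[(F1)] Any two even blowdown structures differ by an element of $W$.
Every $-1$-curve has class in $\mu(We_m)$, every $-2$-curve is a root, and
every nef class lies in the fundamental chamber of some even blowdown
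structure.
\item[(F2)] The $-2$-curves disjoint from $C$ are the simple roots of the
system $\Delta^+$ of positive roots in $\ker\phi$. In particular, for any root
in $\ker\phi$, either it or its negative is effective.
\item[(F3)] The surface $X$, its blowdown structure, and the embedding
$C\to X$ are determined up to isomorphism by $C$ and $\phi$.
\end{itemize}
We write $W_\Delta$ for the group generated by reflections in the roots of
$\Delta^+$. It satisfies $\phi w=\phi$ for all $w\in W_\Delta$.

An element of $W$ need not take a blowdown structure to a blowdown structure,
but for our purposes the discrepancy is harmless. For reduced $C$, the following is
essentially the Torelli theorem mentioned in the introduction; we include the
argument in order to cover the general case.

\begin{prop}\label{prop:torelli}
Let $(X,C)$ and $(X',C')$ be as above, with the same value of $m$. The two
pairs are isomorphic iff there are $w\in W$ and an isomorphism
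$\sigma:C\to C'$ such that $\sigma^*\phi'w=\phi$. In that case, there is a
computable element $v\in W_{\Delta'}$ such that $\mu'vw\mu^{-1}$ is induced by
an isomorphism $X\to X'$ extending $\sigma$.
\end{prop}

\begin{proof}
The condition is necessary by (F1). Conversely, let $\psi=\mu'w\mu^{-1}$. This
takes components of $C$ to components of $C'$, and roots trivial on $C$ to roots
trivial on $C'$. Choose ample classes $A$ on $X$ and $A'$ on $X'$. If
$\psi(A)\cdot\beta<0$ for a $-2$-curve $\beta$ disjoint from $C'$, replace
$\psi$ by $r_\beta\psi$. This preserves our hypotheses and decreases the
positive integer $\psi(A)\cdot A'$, so after finitely many steps there is no
such $\beta$.

We claim that $\psi^{-1}$ now takes every integral curve $Z$ of negative
self-intersection to an effective class. By adjunction, $Z$ is a component of
$C'$, a $-1$-curve, or a $-2$-curve disjoint from $C'$. The first case is
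clear. In the second, $\epsilon=\psi^{-1}(Z)$ lies in $\mu(We_m)$, so that
$\epsilon\cdot f\ge 0$. Then $K_X-\epsilon$ has negative degree on the nef
class $f$, and Riemann--Roch gives $h^0(\epsilon)\ge\chi(\epsilon)=1$. In the
third, one of $\pm\psi^{-1}(Z)$ is effective by (F2), and it must be
$\psi^{-1}(Z)$ since that class has nonnegative degree on $A$.

Since $W$ preserves the positive cone, the claim and the Hodge index theorem
show that $\psi$ takes nef classes to nef classes, and that $\psi(A)$ is ample.
The same argument then applies to $\psi^{-1}$, and thus $\psi$ identifies the two
nef cones. In particular, $\psi(e_m)$ spans an extremal ray of the cone of
curves, and since it has square $-1$ and canonical degree $-1$, it is a
$-1$-curve. We may contract it, noting that the nef cone of the contraction is
the face orthogonal to the curve, and continue by induction. On reaching
Picard number $2$, we have a Hirzebruch surface on which $\psi(f)$ is primitive,
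nef and isotropic, so is the class of a ruling. Thus $\psi\mu$ comes from an even
blowdown structure on $X'$. Its period map agrees with $\phi$ via $\sigma$, and
(F3) completes the proof.
\end{proof}

\begin{rem}
The reflections required in the proof can indeed be found. There are only
finitely many roots separating $\psi(A)$ from $A'$, since a root separating two
given points of hyperbolic space is bounded, and we can test which of them are
$-2$-curves.
\end{rem}

To apply Theorem \ref{thm:orbit}, we must remove the unknown isomorphism
$\sigma$ from this criterion. This is more than a formality when $C$ is
singular. On a cuspidal cubic, for instance, $\sigma$ can rescale the periods
by an arbitrary constant, and rescaling by a unit of infinite order is
precisely how automorphisms of positive entropy are constructed in
\cite{McMullen}.

Suppose that $C$ has $n$ components. Taking degrees on the reduced components
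gives an exact sequence
\[
0\to J\to\Pic(C)\xrightarrow{\deg}\Z^n\to 0,
\]
where $J$ is a connected group of dimension $h^1(\sO_C)=1$. If $C$ is smooth,
then $J$ is an elliptic curve, and if $C$ is a cycle of rational curves (or
a nodal cubic), then $J=\G_m$. In all other cases, including all nonreduced
ones, $J=\G_a$; see \cite[\S\S 5.2, 5.3]{Rains}.

All of this structure is computable. The graphs of isomorphisms $C\to C'$ have a
single Hilbert polynomial, so $\Isom(C,C')$ is an explicit open subscheme of a
Hilbert scheme. Similarly, the line bundles of a given degree are
represented by differences of effective Cartier divisors of bounded degree. We
can therefore find an isomorphism from $J$ to a group in standard form, and
compute the action of $\Aut(C)$. Finally, given finitely many elements of
$\Pic(C)$, we can compute the relations among them. For $J=\G_a$ this is
linear algebra over $\Q$, and in the other two cases it follows from Masser's
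effective bounds for generators of the group of relations \cite{Masser}.

\begin{lem}\label{lem:encode}
Let $\Theta$ be the union of the $W$-orbits of finitely many given
homomorphisms $\Lambda\to\Pic(C)$. There are integers $a,b$ and a computable map
$\theta\mapsto G(\theta)$ from $\Theta$ to subgroups of
$\Lambda^a\oplus\Z^b$ such that $G(\theta w)=w^{-1}G(\theta)$, and such that
$G(\theta)=G(\theta')$ iff $\theta'\in\Aut^0(C)\theta$.
\end{lem}

\begin{proof}
Write $d_\theta=\deg\circ\,\theta$. This is invariant under $\Aut^0(C)$, and
is recorded by its graph, a subgroup of $\Lambda\oplus\Z^n$. We take $G(\theta)$
to be the direct sum of this graph and a second subgroup $G'(\theta)$, which
depends on the type of $J$.

If $C$ is smooth, then $\Aut^0(C)$ is the group of translations, while if it
is a cycle, then $\Aut^0(C)=\G_m^n$ rescales the components. In either case, it
acts on $\Pic(C)$ by the maps $L\mapsto L+\chi(\deg L)$, and every
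$\chi\in\Hom(\Z^n,J)$ occurs. Since $J(k)$ is divisible, a homomorphism
$d_\theta(\Lambda)\to J(k)$ extends to $\Z^n$. The orbit of $\theta$ is
therefore determined by $d_\theta$ together with the restriction of $\theta$
to $\ker d_\theta$. The images of the elements of $\Theta$ generate a finitely
generated group $P$. Choose a surjection $\pi:\Z^l\to P$, and set
\[
G'(\theta)=\{(y,z)\in\Lambda\oplus\Z^l:d_\theta(y)=0,\ \theta(y)=\pi(z)\}.
\]

Now suppose $J=\G_a$. Choose a splitting $\Pic(C)=\Z^n\oplus k$, and write
$\theta=(d_\theta,u_\theta)$. The group $\Aut^0(C)$ acts by maps
$(d,u)\mapsto(d,\lambda u+\chi(d))$, and thus through a connected algebraic
subgroup of $k^*\ltimes\Hom(\Z^n,k)$. The elements with $\lambda=1$ form a
$k$-subspace $U$ of $\Hom(\Z^n,k)$. Either this is the whole subgroup, or the
subgroup is the semidirect product of $U$ with a one-dimensional torus; in the
latter case we change the splitting so that the torus is $k^*$. The orbit of
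$u_\theta$ is accordingly
\[
u_\theta+Ud_\theta\qquad\text{or}\qquad k^*u_\theta+Ud_\theta.
\]
Given $d_\theta$, the first of these is equivalent to the subspace of
$\Hom(\Lambda,k)\oplus k$ spanned by $(u_\theta,1)$ and $(Ud_\theta,0)$. The
second is equivalent to the subspace spanned by $(u_\theta,0)$ and
$(Ud_\theta,0)$. Choose a number field $E$ over which $U$ is defined and which
contains the values of every $u_\theta$, $\theta\in\Theta$. The subspace is then
determined by its intersection with $\Hom(\Lambda,E)\oplus E$. Using the
intersection form and a basis of $E$, we identify the latter with
$(\Lambda^{[E:\Q]}\oplus\Z^{[E:\Q]})\otimes\Q$, and we take $G'(\theta)$ to be
the group of lattice points in the subspace.

Equivariance is immediate in both cases.
\end{proof}

\section{Deciding isomorphism}

We first consider the problem in which the anticanonical curve is specified.

\begin{thm}\label{thm:pairs}
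There is an algorithm which, given two rational surfaces over $k$ with
anticanonical curves, decides whether the pairs $(X,C)$ and $(X',C')$ are
isomorphic. The image of $\Aut(X,C)$ in $\GL(\Pic(X))$ is finitely generated,
and one can compute generators.
\end{thm}

\begin{proof}
We may assume $K_X^2=K_{X'}^2$. Whether a \emph{given} isometry
$\psi:\Pic(X)\to\Pic(X')$ is induced by an isomorphism is a first order
question: fix a very ample class $A$ on $X$, and look for a suitable
projective equivalence between the embeddings given by $A$ and $\psi(A)$. If
$K_X^2>0$, then $K_X^\perp$ is negative definite, only finitely many
isometries preserve the canonical class, and we simply test them all.

Suppose, then, that $m\ge 8$. Choose a point $\sigma_j$ in each of the finitely
many components of $\Isom(C,C')$, so that those components are the cosets
$\sigma_j\Aut^0(C)$. Apply Lemma \ref{lem:encode} to $\phi$ and the maps
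$\sigma_j^*\phi'$. By Proposition \ref{prop:torelli}, the pairs are isomorphic
iff $G(\phi)$ is in the $W$-orbit of some $G(\sigma_j^*\phi')$, and Theorem
\ref{thm:orbit} decides this.

For the second claim, let $S\subset W$ be the group of elements with
$\phi w\in\Aut(C)\phi$. This contains the stabilizer of $G(\phi)$, and the
above procedure (with $X'=X$) finds representatives for the finitely many
cosets. We thus obtain generators of $S$. The subgroup $W_\Delta$ is normal in
$S$, and by Proposition \ref{prop:torelli}, each coset of $W_\Delta$ contains a
computable element induced by an automorphism. That element is unique, since
automorphisms preserve $\Delta^+$, and no nontrivial element of $W_\Delta$ does
so. Thus the image of $\Aut(X,C)$ is a complement to $W_\Delta$ in $S$, and we
can project our generators to it.
\end{proof}

If the anticanonical curve is not specified, it might appear that we need to
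consider a continuous family of choices. In fact, this only happens when the
problem is easy for other reasons.

\begin{thm}\label{thm:surfaces}
There is an algorithm which, given two smooth projective rational surfaces $X$,
$X'$ over $k$ with $h^0(-K_X)>0$, decides whether they are isomorphic.
\end{thm}

\begin{proof}
We may assume that $K^2$ and $h^0(-K)$ agree on the two surfaces. If
$h^0(-K)=1$, every isomorphism preserves the anticanonical curve, and Theorem
\ref{thm:pairs} applies. Otherwise, it suffices to find classes $B$ on $X$ and
$B'$ on $X'$, of positive square, such that if there is any isomorphism, then
there is one taking $B$ to $B'$. Indeed, this leaves only finitely many
isometries to test. When $K_X^2>0$ we can use the canonical class, so we
suppose $m\ge 8$.

Let $M$ be the class of the moving part of $|{-}K_X|$. It is nonzero and nef,
and thus $M^2\ge 0$ and $M\cdot K_X\le 0$; we may assume that these numbers are
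the same for $X'$. If either is nonzero, then $B=tM-K_X$ has positive square
for large $t$, and is preserved by any isomorphism.

If both vanish, choose a blowdown structure for which $M$ is in the fundamental
chamber. Then $M=j\delta$ for some $j\ge 1$, by Lemma \ref{lem:cone} if $m\ge 9$,
and by the Hodge index theorem if $m=8$. Since $-K_X-M$ is effective and has
degree $2-2j$ on $f$, we must have $j=1$. But then $-\sum_{i>8}e_i$ is
effective, so that $m=8$ and $M=-K_X$. In other words, $X$ is a relatively
minimal elliptic surface, and its $-1$-curves are sections; the same holds for
$X'$. Translations act transitively on sections, so we may insist that our
isomorphism take $e_8$ to $e_8'$. We can thus take $B=e_8-K_X$, which has
square $1$.
\end{proof}

\section{Curves disjoint from the anticanonical curve}

We now return to the question of which moduli spaces live on a given surface.
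Recall from \cite[\S 6]{Rains} that if the class $D$ is represented by an
integral curve of arithmetic genus $g$ disjoint from $C$, then the sheaves
with integral support of class $D$ disjoint from $C$ form a symplectic variety of
dimension $2g=D^2+2$. Call such a class a \emph{spectral class of genus $g$}.
Those of genus $0$ are the $-2$-curves disjoint from $C$. Whether a given class is
spectral is decidable, either by elimination or, much more efficiently, by the
algorithms of \cite[\S\S 3, 4]{Rains}. The issue is that there are infinitely
many classes to try.

Let $W_\phi=\{w\in W:\phi w=\phi\}$, and let $W_\phi^+$ be the subgroup
preserving $\Delta^+$. By Proposition \ref{prop:torelli}, $W_\phi^+$ consists
of the elements induced by automorphisms of $X$ which restrict to the identity
on $C$, and $W_\phi=W_\Delta\rtimes W_\phi^+$. We identify $\Pic(X)$ with
$\Lambda$, and let
\[
\cD=\{x\in\Lambda_\R:x\cdot\beta\ge 0\text{ for all }\beta\in\Delta^+\}.
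\]
This contains the fundamental chamber and the nef cone. By (F2), it is the
fundamental chamber of the Coxeter group $W_\Delta$, so it meets any orbit of
that group at most once. Call $w\in W$ \emph{reduced} if it takes the
fundamental chamber into $\cD$. Each coset $W_\Delta w$ contains a unique
reduced element, which we can compute by reflecting as before. If $w$ and $w'$ are
reduced and $\phi w=\phi w'$, then $w'\in W_\phi^+w$.

\begin{thm}\label{thm:curves}
Let $X$ be a rational surface over $k$ with anticanonical curve $C$, and let
$g\ge 0$. The spectral classes of genus $g$ form finitely many orbits under the
group of automorphisms of $X$ which restrict to the identity on $C$. One can
compute a finite set of spectral classes meeting every orbit.
\end{thm}

\begin{proof}
In each case, it suffices to give a finite list of candidates which meets every
orbit, since we can then discard those which are not spectral. If $K_X^2>0$,
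there are only finitely many classes in $K_X^\perp$ of square $2g-2$, so suppose
$m\ge 8$.

We begin with the classes orthogonal to a given vector $\delta'=w\delta$. The
only ones of nonnegative square are the multiples of $\delta'$. If a multiple
is spectral and $\delta'$ is nef, then $\phi(\delta')$ has finite order $r$, and the
class is $r\delta'$: smaller multiples are nontrivial on $C$, and larger ones have
reducible general member by \cite[\S 4.3]{Rains}. The roots orthogonal to
$\delta'$ form finitely many classes modulo $\Z\delta'$, and we claim that each
such class contains at most one $-2$-curve. Indeed, two distinct integral curves
meet nonnegatively, while two roots in the same class have product $-2$.
For the same reason, a $-2$-curve in such a class is a component of every effective
root in the class, and thus has the smallest degree among them. By (F2), we can
find the effective root of smallest degree in $\ker\phi$ in each class, once we
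know the relations in the image of $\phi$. We thus have a finite list of
candidates orthogonal to any given nef $\delta'$. When $m=8$, a spectral class is
orthogonal to $-K_X=\delta$, and is a nonnegative multiple of $\delta$ or a root;
if it is a multiple, then $\delta$ is nef. This finishes the case $m=8$, and we now
assume $m\ge 9$.

Choose a surjection $\pi:\Z^l\to\phi(\Lambda)$, and let
\[
G=\{(y,z)\in\Lambda\oplus\Z^l:\phi(y)=\pi(z)\}.
\]
Then $w^{-1}G=w'^{-1}G$ iff $\phi w=\phi w'$, and any spectral class $D$
satisfies $(D,0)\in G$. Fix a rational number $H\ge h(G)$, and choose reduced
elements $w_1,\dots,w_N$ such that the $w_j^{-1}G$ are the vertices of the
reduction graph at level $H$. We will use the following observation: if $w$ is
reduced and $w^{-1}G$ is $W_\delta$-equivalent to a vertex, then
\begin{equation}\label{eq:cusps}
w\delta\in W_\phi^+w_j\delta\quad\text{for some $j$.}
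\end{equation}
Indeed, $w\delta=vv^+w_j\delta$ with $v\in W_\Delta$ and $v^+\in W_\phi^+$. Both
$w\delta$ and $v^+w_j\delta$ lie in $\cD$, so they are equal.

\emph{The case $g\ge 2$.} A spectral class $D$ is nef and orthogonal to $K$, so
lies in $\cK\cap\cD$. We may thus write $D=wD_0$ with $w$ reduced and
$D_0\in\Pi$. There are only finitely many possibilities for $D_0$. To see
this, write $D_0=t\delta+D_1$, where $t\ge 0$ and $D_1$ is in the cone spanned by
the other extremal rays of $\Pi$, which is compact in hyperbolic space. Then
\[
2g-2=D_1^2+2t\,D_0\cdot\delta
\]
and $D_0\cdot\delta$ is a positive integer, which bounds both $D_1$ and $t$.

Since $G_\R$ contains $(D,0)$, it is preserved by the real reflection in $D$,
and this reflection changes $p(G)$ only by a sign. The function $h_x(G)$ is
therefore invariant under the geodesic symmetry about the point $D$, and by
convexity takes its minimum there. It follows that
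\[
h(w^{-1}G)\le e^{d(\rho,D_0)}h_{D_0}(w^{-1}G)=e^{d(\rho,D_0)}h_D(G)
\le e^{d(\rho,D_0)}H.
\]
This leaves finitely many possibilities for $w^{-1}G$. Theorem \ref{thm:orbit}
tells us which of them lie in the orbit of $G$, and each such subgroup
determines the reduced element $w$ modulo $W_\phi^+$. The corresponding classes
$wD_0$ are our candidates.

\emph{The case $g=1$.} Now $D$ is a positive multiple of $w\delta$ with $w$
reduced, by Lemma \ref{lem:cone}. Consider the ray from $\rho$ toward $D$. In the
notation of \eqref{eq:exp}, $D$ is an eigenvector of $g_{-t}$ with eigenvalue
$e^{-t}$, and there is only one eigenvalue $e^t$. Since $p(G)$ is divisible by
$(D,0)$ in the exterior algebra, no term with $j>0$ occurs. The height is thus
nonincreasing along the ray, and Lemma \ref{lem:path} shows that $w^{-1}G$ is
$W_\delta$-equivalent to a vertex. By \eqref{eq:cusps}, we may move $D$ to a
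multiple of some $w_j\delta$, which is then nef. We have already dealt with such
classes.

\emph{The case $g=0$.} Let $\beta$ be a $-2$-curve disjoint from $C$, and let
\[
x=\rho+r_\beta\rho=2\rho+(\rho\cdot\beta)\beta.
\]
This lies in $\cK\cap\beta^\perp$. It also lies in $\cD$, since it has nonnegative
product with every other $-2$-curve. As $r_\beta G=G$, the height is at most $H$
on $[\rho,x]$. Near $x$, the cone $\cD$ is a union of finitely many chambers
of $W$, and $\beta^\perp$ is one of its walls. We can therefore choose a reduced
$w$ such that $x\in w\Pi$ and $\alpha=w^{-1}\beta$ is a simple root of $W$.

If $\alpha=\alpha_*$, then by Lemma \ref{lem:path}, $w^{-1}G$ is a vertex, and
thus $\beta\in W_\phi^+w_j\alpha_*$ for some $j$. Otherwise, $\beta$ is orthogonal
to $w\delta$, and Lemma \ref{lem:path} together with \eqref{eq:cusps} allows us to
move $\beta$ to a $-2$-curve orthogonal to some $w_j\delta$. Our enumeration of
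the roots orthogonal to $\delta'$ made no use of nefness, so this again gives a
finite list.
\end{proof}

\begin{cor}
Given $(X,C)$ and $g\ge 0$, one can compute the number of spectral classes of
genus $g$, as an element of $\{0,1,2,\dots,\infty\}$. In particular, one can
decide whether $X$ has a $-2$-curve disjoint from $C$, and whether it has
infinitely many.
\end{cor}

\begin{proof}
This is clear if $K_X^2>0$. Otherwise, Theorem \ref{thm:orbit} gives generators of
$W_\phi$, and projecting gives generators of $W_\phi^+$. It remains to decide
whether a given class has a finite orbit under this group. The orbit is finite
iff the group acts through a finite quotient on the lattice it spans. By
Minkowski's theorem, such a quotient embeds in $\GL_{r}(\Z/3\Z)$, where $r$ is the
rank of that lattice. We may thus enumerate the orbit until it either closes up or
has more than $3^{(m+2)^2}$ elements, where $m+2$ is the rank of $\Pic(X)$.
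\end{proof}

\begin{rem}
The infinite case does occur; Harbourne \cite{Harbourne85} gives a surface with
an integral anticanonical curve and infinitely many $-2$-curves. The group
$W_\Delta$ then has infinite rank, so that there is no hope of finishing a search
for its simple roots. Theorem \ref{thm:curves} shows that it nevertheless has a
finite description, once we allow ourselves the diagram automorphisms coming
from $W_\phi^+$.
\end{rem}

\begin{rem}
For actual difference equations, gauge transformations shift the singular
points by multiples of a point $q\in J$, and one expects to need only that
$\phi(\beta)$ be a multiple of $q$. The set of classes with this property is
again a computable subgroup of $\Lambda$, so Corollary \ref{cor:root} decides
whether it contains a root.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bowditch}
B.~H. Bowditch.
Geometrical finiteness for hyperbolic groups.
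\emph{J. Funct. Anal.}, 113:245--317, 1993.

\bibitem{GHK}
M.~Gross, P.~Hacking, and S.~Keel.
Moduli of surfaces with an anti-canonical cycle.
\emph{Compos. Math.}, 151:265--291, 2015.

\bibitem{GS}
F.~Grunewald and D.~Segal.
Some general algorithms. I: Arithmetic groups.
\emph{Ann. of Math.}, 112:531--583, 1980.

\bibitem{Harbourne85}
B.~Harbourne.
Blowings-up of $\P^2$ and their blowings-down.
\emph{Duke Math. J.}, 52:129--148, 1985.

\bibitem{Harbourne97}
B.~Harbourne.
Anticanonical rational surfaces.
\emph{Trans. Amer. Math. Soc.}, 349:1191--1208, 1997.

\bibitem{Humphreys}
J.~E. Humphreys.
\emph{Reflection groups and Coxeter groups}.
Cambridge University Press, 1990.

\bibitem{KN}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In \emph{Algebraic geometry (Copenhagen, 1978)}, Lecture Notes in Math. 732,
pages 233--243. Springer, 1979.

\bibitem{Looijenga}
E.~Looijenga.
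Rational surfaces with an anticanonical cycle.
\emph{Ann. of Math.}, 114:267--322, 1981.

\bibitem{Masser}
D.~W. Masser.
Linear relations on algebraic groups.
In \emph{New advances in transcendence theory}, pages 248--262. Cambridge
University Press, 1988.

\bibitem{McMullen}
C.~T. McMullen.
Dynamics on blowups of the projective plane.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 105:49--89, 2007.

\bibitem{Mihailova}
K.~A. Mihailova.
The occurrence problem for direct products of groups.
\emph{Dokl. Akad. Nauk SSSR}, 119:1103--1105, 1958.

\bibitem{Poonen}
B.~Poonen.
Undecidable problems: a sampler.
In \emph{Interpreting G\"odel}, pages 211--241. Cambridge University Press,
2014.

\bibitem{Rains}
E.~M. Rains.
Generalized Hitchin systems on rational surfaces.
Preprint, 2013; version of July 25, 2019.

\bibitem{Totaro}
B.~Totaro.
The cone conjecture for Calabi--Yau pairs in dimension 2.
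\emph{Duke Math. J.}, 154:241--263, 2010.

\end{thebibliography}

\end{document}
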